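# A short proof of the Ma–Sun theorem on generalized Feynman–Kac semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a right process associated with a non-symmetric Dirichlet form $\mathcal E$, and let $N^u$ be the zero-energy part of $u(X_t)-u(X_0)$. Ma and Sun proved that the Feynman–Kac semigroup with weight $e^{N^u_t}$ is quasi-contractive on $L^2$ if and only if the form $\mathcal E(f,f)+\mathcal E(u,f^2)$ is bounded below, and that it is then strongly continuous. They assumed that the dissymmetric part of the jumping measure is finite, or that the form has a differential structure. We give a short proof that needs neither assumption. One direction follows from $e^x\ge1+x$. The other is reduced to the case of bounded potentials by the Hahn–Banach theorem and Fatou's lemma.

## 1. Introduction

Let $E$ be a metrizable Lusin space with a $\sigma$-finite Borel measure $m$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2=L^2(E;m)$.

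Let $(\mathcal E,\mathcal F)$ be a Dirichlet form on $L^2$ in the sense of [MR], not necessarily symmetric. Thus it is a coercive closed form whose semigroup $(T_t)$ and adjoint semigroup are both sub-Markovian. Its generator $L$ satisfies $\mathcal E(f,g)=(-Lf,g)$ for $f\in D(L)$ and $g\in\mathcal F$. Put
$$\mathcal E_\alpha(f,g)=\mathcal E(f,g)+\alpha(f,g),\qquad \mathcal F_b=\mathcal F\cap L^\infty,$$
and abbreviate $\mathcal E(f)=\mathcal E(f,f)$ and $\mathcal E_\alpha(f)=\mathcal E_\alpha(f,f)$. The space $\mathcal F$ is a Hilbert space with norm $\|f\|_{\mathcal F}=\mathcal E_1(f)^{1/2}$, and $\mathcal E$ is continuous on $\mathcal F\times\mathcal F$.

Let $X=(X_t,\mathbb P_x)$ be a right process associated with $\mathcal E$. Functions on $E$ are set to $0$ at the cemetery. Every $u\in\mathcal F$, with quasi-continuous version $\tilde u$, has a Fukushima decomposition
$$\tilde u(X_t)-\tilde u(X_0)=M^u_t+N^u_t$$
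into a martingale additive functional and a continuous additive functional of zero energy. Define
$$P^u_tf(x)=\mathbb E_x\big[e^{N^u_t}f(X_t)\big]\quad(f\ge0),\qquad Q^u(f,g)=\mathcal E(f,g)+\mathcal E(u,fg)\quad(f,g\in\mathcal F_b).$$
If $P^u_t$ satisfies an $L^2$ bound on nonnegative functions, it extends linearly to $L^2$ with the same bound, because $|P^u_tf|\le P^u_t|f|$.

**Theorem.** *Let $u\in\mathcal F$ and $\alpha\ge0$. The following are equivalent.*

*(i) $Q^u(f,f)\ge-\alpha\|f\|^2$ for all $f\in\mathcal F_b$.*

*(ii) $\|P^u_t\|_{L^2\to L^2}\le e^{\alpha t}$ for all $t>0$.*

*If they hold, then $(P^u_t)_{t\ge0}$ is a strongly continuous semigroup on $L^2$.*

### Previous results

For symmetric processes, sufficient conditions of Kato or Hardy type for strong continuity were given in [GRSS, Z, CZ, FK, CFKZ1]. C.-Z. Chen and Sun [CS] proved that strong continuity is equivalent to lower semiboundedness of $Q^u$ for symmetric diffusions. C.-Z. Chen, Z.-M. Ma and Sun [CMS] extended this to general symmetric processes. Z.-Q. Chen, Fitzsimmons, Kuwae and Zhang [CFKZ2] gave another proof, which covers more general perturbations of symmetric processes.

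In the non-symmetric case, L. Ma and Sun [MS, Theorems 1.1 and 1.2] proved the Theorem under either of two additional hypotheses:

- the measure $J_1=(J-\hat J)^+$ is finite, where $J$ is the jumping measure and $\hat J(dx,dy)=J(dy,dx)$;
- $E$ is an open subset of $\mathbb R^d$, $m$ is a Radon measure of full support, and $C_0^\infty(E)$ is dense in $\mathcal F$.

To my knowledge, theirs is the only earlier proof in this setting. It adds a potential to $u$ to make it nonnegative, and localizes to a nest on which certain measures are of Kato class. It then identifies the localized semigroups using a Lévy system, Itô's formula and the method of [FK]. Finally it computes an $h$-transformed form by means of non-symmetric Beurling–Deny and LeJan formulas. The additional hypotheses enter in this last step.

### What is new

The proof below uses none of these steps, and it removes both additional hypotheses. It therefore gives both theorems of [MS] at once. From the theory of Dirichlet forms and Markov processes it needs only the textbook facts in Section 2. No result on perturbation by zero-energy functionals or by measures is used.

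Formally, $N^u_t=\int_0^tV(X_s)\,ds$, where $V=Lu$ is the functional $-\mathcal E(u,\cdot)\in\mathcal F^*$. Condition (i) says that $\int Vf^2\,dm\le\mathcal E_\alpha(f)$. If $V$ is a bounded function, this gives (ii) at once. The difficulty is that the usual regularizations of $u$ have no reason to preserve this inequality. The Lemma in Section 3 shows by convexity that some approximation by bounded potentials does preserve it.

The convexity of $\rho\mapsto\mathcal E(\sqrt\rho)$ and its duality with potentials are classical; see Donsker and Varadhan [DV] and Lieb [L]. The bound for bounded potentials without symmetry is also well known; see Wu [W]. The new step is to use this duality to approximate $N^u$.

## 2. Standard facts

Let $\mathbb P_m=\int\mathbb P_x\,m(dx)$, and write $\|Y\|_\Omega=\mathbb E_m[Y^2]^{1/2}$. Since the adjoint semigroup is sub-Markovian,
$$\mathbb E_m[h(X_t)]\le\int h\,dm\qquad(h\ge0).\tag{1}$$
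In particular, under $\mathbb P_m$ the choice of $m$-versions does not matter at fixed times or in time integrals.

**(A) The form and its semigroup** ([AFRS]; see also [O, Lemma 1.56]). A function $f\in L^2$ belongs to $\mathcal F$ if and only if $\sup_{t>0}t^{-1}(f-T_tf,f)<\infty$. For $f,g\in\mathcal F$, we have $t^{-1}(f-T_tf,g)\to\mathcal E(f,g)$ as $t\downarrow0$.

**(B) Truncation** ([MR, I.4], or [FOT, §1.4] applied to the symmetric part of $\mathcal E$). The space $\mathcal F_b$ is an algebra. If $f\in\mathcal F$, then $|f|\in\mathcal F$ and $\mathcal E(|f|)\le\mathcal E(f)$. If $0\le f\in\mathcal F$, then $f\wedge k\in\mathcal F_b$, and $f\wedge k\to f$ in $\mathcal F$ as $k\to\infty$.

**(C) Fukushima's decomposition** ([MR, VI, Theorem 2.5]; see also [FOT, §5.2]). For $v\in\mathcal F$ and $m$-a.e. $x$, the additive functional $M^v$ is a square-integrable $\mathbb P_x$-martingale of mean zero. Zero energy means that $\|N^v_t\|_\Omega^2=o(t)$ as $t\downarrow0$. The decomposition is unique, and hence linear in $v$. For $v\in D(L)$ it is Dynkin's decomposition, so $N^v_t=\int_0^tLv(X_s)\,ds$.

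**(D) The classical Feynman–Kac formula.** For bounded measurable $V$, the strongly continuous semigroup on $L^2$ generated by $L+V$, with domain $D(L)$, is
$$T^V_tf(x)=\mathbb E_x\big[e^{\int_0^tV(X_s)\,ds}f(X_t)\big].$$
Indeed, expanding the exponential and using the Markov property gives the Dyson series of $L+V$.

We record three consequences. First, expanding the square and using (1) and (A), we get for $v\in\mathcal F$
$$\|v(X_t)-v(X_0)\|_\Omega^2\le2(v-T_tv,v)=2t\,\mathcal E(v)+o(t).\tag{2}$$

Second, (2) and (C) give $\|M^v_s\|_\Omega^2\le2s\,\mathcal E(v)+o(s)$. Orthogonality of increments, additivity and (1) give $\|M^v_t\|_\Omega^2\le n\|M^v_{t/n}\|_\Omega^2$. Letting $n\to\infty$ yields $\|M^v_t\|_\Omega^2\le2t\,\mathcal E(v)$. Hence, for all $t>0$,
$$\|N^v_t\|_\Omega\le2\|v\|+\|M^v_t\|_\Omega\le(2+\sqrt{2t})\,\|v\|_{\mathcal F}.\tag{3}$$

Third, for $\beta>0$ consider the convex set
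$$\mathcal C_\beta=\Big\{V\in L^2\cap L^\infty:\ \int Vf^2\,dm\le\mathcal E_\beta(f)\ \text{ for all }f\in\mathcal F\Big\},$$
which contains $0$. If $V\in\mathcal C_\beta$, $f\in D(L)$ and $f_t=T^V_tf$, then
$$\frac{d}{dt}\|f_t\|^2=-2\mathcal E(f_t)+2\int Vf_t^2\,dm\le2\beta\|f_t\|^2.$$
Since $D(L)$ is dense in $L^2$,
$$\|T^V_t\|_{L^2\to L^2}\le e^{\beta t}\qquad(V\in\mathcal C_\beta).\tag{4}$$

## 3. Approximation by bounded potentials

We identify $V\in L^2$ with the functional $(V,\cdot)$ in the dual space $\mathcal F^*$.

**Lemma.** *Let $\beta>0$, and let $\ell\in\mathcal F^*$ satisfy $\ell(f^2)\le\mathcal E_\beta(f)$ for all $f\in\mathcal F_b$. Then there are $V_n\in\mathcal C_\beta$ with $\|V_n-\ell\|_{\mathcal F^*}\to0$.*

*Proof.* Fix a strictly positive $w\in L^2\cap L^\infty$, and let $B=L^1(E;w\,m)$. This space contains both $L^1(E;m)$ and $L^2$. Its continuous linear functionals have the form $\rho\mapsto\int V\rho\,dm$ with $V/w\in L^\infty$, and every such $V$ lies in $L^2\cap L^\infty$. Define $I:B\to[0,\infty]$ by
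$$I(\rho)=\begin{cases}\mathcal E_\beta(\sqrt\rho)&\text{if }\rho\ge0\text{ and }\sqrt\rho\in\mathcal F,\\ \infty&\text{otherwise.}\end{cases}$$

*Step 1: $I$ is sublinear and lower semicontinuous.* Clearly $I(0)=0$ and $I(c\rho)=cI(\rho)$ for $c>0$. Let $0\le f,g\in\mathcal F$ and $h=\sqrt{f^2+g^2}$. The Cauchy–Schwarz inequality in $\mathbb R^2$ gives
$$f(X_0)f(X_t)+g(X_0)g(X_t)\le h(X_0)h(X_t).$$
Applying $\mathbb E_m$ and using $\|h\|^2=\|f\|^2+\|g\|^2$, we obtain
$$(h-T_th,h)\le(f-T_tf,f)+(g-T_tg,g).$$
By (A), $h\in\mathcal F$ and $\mathcal E_\beta(h)\le\mathcal E_\beta(f)+\mathcal E_\beta(g)$. So $I$ is subadditive.

Now let $\rho_n\to\rho$ in $B$ with $I(\rho_n)\le c<\infty$. Since $\beta>0$, the sequence $\sqrt{\rho_n}$ is bounded in $\mathcal F$. Along a subsequence it converges a.e. to $\sqrt\rho$, and weakly in $\mathcal F$ to some $f$ with $\mathcal E_\beta(f)\le c$. A weak limit in $L^2$ and an a.e. limit coincide. Hence $f=\sqrt\rho$ and $I(\rho)\le c$.

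*Step 2: duality.* By the Hahn–Banach theorem, a lower semicontinuous sublinear function $B\to[0,\infty]$ is the supremum of the continuous linear functionals below it. If $V$ represents a functional below $I$, then by (B)
$$\int Vf^2\,dm\le I(f^2)=\mathcal E_\beta(|f|)\le\mathcal E_\beta(f)\qquad(f\in\mathcal F),$$
so $V\in\mathcal C_\beta$. Therefore
$$I(\rho)\le\sup_{V\in\mathcal C_\beta}(V,\rho)\qquad(\rho\in L^2).\tag{5}$$

*Step 3: separation.* We claim that $\ell(\rho)\le I(\rho)$ for every $\rho\in\mathcal F$. We may assume that $\rho=f^2$ with $0\le f\in\mathcal F$, since otherwise $I(\rho)=\infty$. The hypothesis gives $\ell(\rho\wedge k^2)\le\mathcal E_\beta(f\wedge k)$. The claim follows on letting $k\to\infty$ and applying (B) to both $\rho$ and $f$.

Suppose that $\ell$ is not in the norm closure of the convex set $\mathcal C_\beta\subset\mathcal F^*$. Since $\mathcal F$ is reflexive, the separation theorem gives $\rho\in\mathcal F$ with
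$$\ell(\rho)>\sup_{V\in\mathcal C_\beta}(V,\rho).$$
By (5), this contradicts the claim. ∎

## 4. Proof of the Theorem

### (i) implies (ii)

Fix $\beta>\alpha$ and $t>0$. By (i), the Lemma applies to $\ell=-\mathcal E(u,\cdot)$. Choose $V_n\in\mathcal C_\beta$ with $V_n\to\ell$ in $\mathcal F^*$, and put
$$u_n=(1-L)^{-1}(u-V_n)\in D(L),\qquad r_n=u-u_n.$$
For $g\in\mathcal F$,
$$\mathcal E_1(r_n,g)=\mathcal E_1(u,g)-(u-V_n,g)=(V_n,g)-\ell(g).$$
Taking $g=r_n$ shows that $\|r_n\|_{\mathcal F}\le\|V_n-\ell\|_{\mathcal F^*}\to0$.

Since $u=u_n+r_n$ and $Lu_n=V_n-r_n$, fact (C) gives
$$N^u_t-\int_0^tV_n(X_s)\,ds=N^{r_n}_t-\int_0^tr_n(X_s)\,ds.$$
By (3) and (1), the right side has $\|\cdot\|_\Omega$-norm at most $(2+\sqrt{2t}+t)\|r_n\|_{\mathcal F}$, which tends to $0$. Passing to a subsequence, we may assume that $\int_0^tV_n(X_s)\,ds\to N^u_t$ $\mathbb P_m$-a.e.

For nonnegative $f,g\in L^2$, Fatou's lemma and (4) now give
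$$\int g\,P^u_tf\,dm=\mathbb E_m\big[g(X_0)e^{N^u_t}f(X_t)\big]\le\liminf_{n\to\infty}\,(g,T^{V_n}_tf)\le e^{\beta t}\|f\|\,\|g\|.$$
Thus $\|P^u_tf\|\le e^{\beta t}\|f\|$. Letting $\beta\downarrow\alpha$ proves (ii).

### (ii) implies (i)

Let $0\le f\in\mathcal F_b$. From $e^x\ge1+x$ we get
$$(P^u_tf,f)\ge(T_tf,f)+\mathbb E_m\big[f(X_0)^2N^u_t\big]+\mathbb E_m\big[f(X_0)\big(f(X_t)-f(X_0)\big)N^u_t\big].$$
The expectations converge absolutely by (3). We examine the three terms as $t\downarrow0$.

- By (A), the first term is $\|f\|^2-t\,\mathcal E(f)+o(t)$.
- Since $M^u_t$ has mean zero, the second term is $(T_tu-u,f^2)$. As $f^2\in\mathcal F$, this equals $-t\,\mathcal E(u,f^2)+o(t)$ by (A).
- By (2) and the zero-energy property, the third term has absolute value at most
$$\|f\|_\infty\,\|f(X_t)-f(X_0)\|_\Omega\,\|N^u_t\|_\Omega=O(\sqrt t)\,o(\sqrt t)=o(t).$$

Therefore
$$(P^u_tf,f)\ge\|f\|^2-t\,Q^u(f,f)+o(t).\tag{6}$$
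By (ii), the left side is at most $e^{\alpha t}\|f\|^2$. Subtracting $\|f\|^2$, dividing by $t$ and letting $t\downarrow0$ gives $Q^u(f,f)\ge-\alpha\|f\|^2$. For a general $f\in\mathcal F_b$, fact (B) gives $Q^u(f,f)\ge Q^u(|f|,|f|)$. This proves (i).

### Strong continuity

Assume (ii). The semigroup law follows from the additivity of $N^u$ and the Markov property. For $0\le f\in\mathcal F_b$, (ii) and (6) give
$$\|P^u_tf-f\|^2\le(e^{2\alpha t}+1)\|f\|^2-2(P^u_tf,f)\le(e^{2\alpha t}-1)\|f\|^2+2t\,Q^u(f,f)+o(t),$$
which tends to $0$ as $t\downarrow0$. By (B), such functions span a dense subspace of $L^2$. The operators $P^u_t$ are uniformly bounded for $t\le1$, so $P^u_tf\to f$ for every $f\in L^2$. ∎
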